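\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Semi-classical states at essential critical sets]{Semi-classical states for the Nonlinear Schr\"odinger Equation at essential critical sets of the potential via a natural constraint}
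\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct spikes for
$$-\e^2\Delta u+V(x)u=f(u)\qquad\hbox{in }\RN,$$
where $f$ satisfies the Berestycki--Lions conditions. The number of spikes at a critical set of $V$ is bounded below by a relative Lusternik--Schnirelmann category of the sublevels of $V$. The potential may be merely continuous if $f$ is $C^1$. Both may be merely continuous under a weak isolation condition on the critical set. For $N=2,3$ we deduce that every isolated critical set which is stable under $C^1$ perturbations carries a spike.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions $u\in H^1(\RN)$, $N\ge2$, of
\begin{equation}\label{eq:Sch}
-\e^2\Delta u+V(x)u=f(u)\qquad\hbox{in }\RN
\end{equation}
for small $\e>0$. We look for \emph{spikes}. These are solutions close to $U((x-x_\e)/\e)$, where $x_\e\to x_0$ and $U$ is a ground state of
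\begin{equation}\label{eq:limit}
-\Delta U+cU=f(U),\qquad c=V(x_0).
\end{equation}
For smooth $V$, the point $x_0$ has to be critical \cite{wang}. The problem is to decide which critical sets carry spikes, and how many.

For $f(u)=u^p$ the answer is well understood. After \cite{fw,oh,abc}, Li \cite{li} found spikes at all critical points that persist under $C^1$-small perturbations of $V$. Multiplicity results are given in \cite{cl,ams}; in particular, at a set of minima the number of spikes is at least its category. Most of these works use the uniqueness and non-degeneracy of $U$, which are not available for general $f$ (see \cite{ddg}).

Del Pino and Felmer \cite{dpf1,dpf2} replaced non-degeneracy with a variational argument on the Nehari manifold. They assume that $f(s)/s$ is monotone and that the Ambrosetti--Rabinowitz condition holds. D'Avenia, Pomponio and Ruiz \cite{dpr} removed the monotonicity, for $f\in C^1$, at isolated maxima, non-degenerate saddles and certain degenerate saddles. The natural hypotheses on $f$, however, are those of Berestycki and Lions \cite{bl}. Given $c>0$, they read:
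\begin{enumerate}[label=(f\arabic*),ref=(f\arabic*),start=0]
\item\label{f0} $f:[0,+\infty)\to\R$ is continuous;
\item\label{f1} $f(s)=o(s)$ as $s\to0$;
\item\label{f2} $\limsup_{s\to+\infty}f(s)s^{-\frac{N+2}{N-2}}\le0$ if $N\ge3$, and $\limsup_{s\to+\infty}f(s)e^{-\gamma s^2}\le0$ for all $\gamma>0$ if $N=2$;
\item\label{f3} $F(\zeta)>\frac c2\zeta^2$ for some $\zeta>0$, where $F(s)=\int_0^sf$.
\end{enumerate}

Under conditions of this type, spikes at local minima of a continuous potential were found in \cite{bj,bjt}. For $N\ge3$, Cingolani, Jeanjean and Tanaka \cite{cjt} obtained $\operatorname{cupl}(K)+1$ spikes at a set $K$ of minima, where $\operatorname{cupl}$ is the cup-length. Byeon and Tanaka \cite{bt1,bt2} treated maxima and saddle points of min-max type for $f\in C^1$. Cingolani and Tanaka \cite{ct} and Zhang \cite{zhang} allowed continuous $f$ at maxima. To our knowledge, all these results require $V$ to be $C^1$, except at minima. Moreover, in the absence of a Nehari manifold the mountain pass direction has to be carried along in the topological argument. This is why the cup-length appears in place of the category.

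Our aim is to remove these restrictions. Let $\Lambda\subset\RN$ be open and bounded. We assume:
\begin{enumerate}[label=(V0),ref=(V0)]
\item\label{V0} $V\in L^\infty_{loc}(\RN)$, $\inf V>0$, and $V$ is continuous in a neighborhood of $\overline\Lambda$.
\end{enumerate}
We call $x_0$ \emph{regular} if there are a unit vector $\nu$ and $\mu>0$ such that
\begin{equation}\label{regular}
V(x+t\nu)\ge V(x)+\mu t\qquad\hbox{for }|x-x_0|<\mu,\ 0<t<\mu,
\end{equation}
and \emph{critical} otherwise. Critical points form a closed set. Where $V$ is $C^1$, they are the zeros of $\n V$. We put
$$K=\{x\in\overline\Lambda\mid V(x)=c,\ x\hbox{ is critical}\}$$
and consider the conditions:
\begin{enumerate}[label=(V\arabic*),ref=(V\arabic*)]
\item\label{V1} $K\subset\Lambda$;
\item\label{V2} $K$ has arbitrarily small open neighborhoods $O$ such that $\partial O\cap\{V\le c\}$ contains no critical point.
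\end{enumerate}
Given \ref{V1}, condition \ref{V2} holds if $K$ is isolated in the critical set, if $K$ consists of local minima, or (by Sard's theorem) if $V$ is $C^N$ near $K$.

The topology of $V$ is measured by a relative category, in the spirit of \cite{flrw}. Let $\Lambda_t=\{x\in\overline\Lambda\mid V(x)\le t\}$, and let $Y_\eta$ be the open $\eta$-neighborhood of $\Lambda_c$. For small $\eta>0$, let $\cat_\eta(\Lambda,c)$ be the least $n\ge0$ such that $\Lambda_c$ is covered by relatively open sets $A_0,\dots,A_n$ with the following properties:
\begin{itemize}
\item $A_1,\dots,A_n$ are contractible in $Y_\eta$;
\item $A_0\supset\Lambda_{c-\eta}$, and there is a homotopy $h:[0,1]\times A_0\to Y_\eta$ which starts at the inclusion, fixes every point of $\Lambda_{c-\eta}$, and satisfies $h_1(A_0)\subset\{V<c\}$.
\end{itemize}
This number does not decrease as $\eta\downarrow0$, and we set $\cat(\Lambda,c)=\sup_\eta\cat_\eta(\Lambda,c)$. Thus $\cat(\Lambda,c)\ge1$ just means that $\Lambda_c$ cannot be pushed below the level $c$. In that case we call $K$ \emph{essential}.

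By a ground state of \eqref{eq:limit} we mean a solution of least energy among the bounded positive $H^1$ solutions. The set of ground states that are radial about the origin is denoted by $\cS$. It is nonempty and compact in $H^1(\RN)$ (Lemma \ref{le:S}). Our main result is:

\begin{theorem}\label{teo}
Assume \ref{f0}--\ref{f3}, \ref{V0} and \ref{V1}. Assume also that $f\in C^1([0,+\infty))$ or that \ref{V2} holds. Let $n\le\cat(\Lambda,c)$ be a positive integer. Then for all small $\e>0$ problem \eqref{eq:Sch} has $n$ distinct positive solutions $u^1_\e,\dots,u^n_\e$. Moreover, there are points $x_\e^j$ such that, as $\e\to0$,
$$\dist(x^j_\e,K)\to0,\qquad \dist_{H^1}\big(u^j_\e(x^j_\e+\e\,\cdot),\cS\big)\to0.$$
\end{theorem}

We summarize this conclusion by saying that $K$ \emph{carries $n$ spikes}.

\begin{corollary}\label{cor}
Assume \ref{f0}--\ref{f3} and \ref{V0}.
\begin{enumerate}[label=\alph*)]
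\item If $c=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$, then $K$ carries $\cat_{K_\eta}(K)$ spikes, where $K_\eta$ is any open $\eta$-neighborhood of $K$.
\item If $c=\max_{\overline\Lambda}V>\max_{\partial\Lambda}V$, and $f\in C^1$ or \ref{V2} holds, then $K$ carries a spike.
\item Let $V$ be $C^1$ near an isolated critical point $x_0$ with $V(x_0)=c$. If some critical group of $V$ at $x_0$ is nontrivial, then $x_0$ carries a spike.
\item Let $\partial\Lambda$ be smooth. Let $V$ be $C^1$ near $\partial\Lambda\cap\{V=c\}$, with nonzero tangential gradient on this set. Suppose that $c=\inf_{\varphi\in\Gamma}\max V\circ\varphi$, where $\Gamma$ is a family of maps from compact spaces into $\overline\Lambda$ and, for some $c'<c$, $\Gamma$ is invariant under the deformations of $\overline\Lambda$ that fix $\Lambda_{c'}$. If $f\in C^1$ or \ref{V2} holds, then $K$ carries a spike.
\end{enumerate}
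\end{corollary}

Part a) replaces the cup-length of \cite{cjt} with the category, and includes $N=2$. For instance, if $K$ is the Poincar\'e homology sphere in $\R^5$, it gives four spikes (see \cite{gg}) instead of two. Part b) contains the existence result of \cite{zhang}. For $f\in C^1$ it applies to every strict local maximum of a continuous potential, even a nowhere differentiable one. Parts b) and c) contain the theorem of \cite{dpr}. Part d) allows arbitrary min-max classes, with the boundary condition of \cite{dpf2}.

The best statement one could hope for is Li's theorem under \ref{f0}--\ref{f3} alone. For isolated critical sets, we prove it in dimensions two and three.

\begin{theorem}\label{teo2}
Let $N\in\{2,3\}$, and assume \ref{f0}--\ref{f3}, $V\in L^\infty_{loc}(\RN)$ and $\inf V>0$. Let $V$ be $C^1$ in an open set $\mathcal U$, and suppose that its critical points in $\mathcal U$ form a compact set $K\subset\{V=c\}$. Then at least one of the following holds:
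\begin{enumerate}[label=(\roman*)]
\item $K$ carries a spike;
\item there are arbitrarily $C^1$-small perturbations of $V$, compactly supported in $\mathcal U$, which leave no critical point in $\mathcal U$.
\end{enumerate}
\end{theorem}

For the perturbed potentials in (ii), no spike can concentrate in $\mathcal U$. Hence no weaker hypothesis than the failure of (ii) can guarantee spikes and be stable under $C^1$ perturbations. Two questions are not settled here: whether Theorem \ref{teo2} holds for $N\ge4$, and whether \ref{V2} can be dropped when $f$ is only continuous.

The proof has two new ingredients. The first is a substitute for the Nehari manifold. It is defined by an inner variation along a fixed radial vector field, centered at the barycenter of $u$. We show that this is a natural constraint near the ground states, although neither $f$ nor $V$ is differentiable. The second is a Sard type lemma for the limit problems, which takes the place of the regularity of $V$. We also use a gradient bound of order $\e$ away from the critical points of $V$. This bound goes back to \cite{dpf2}, and the auxiliary function $w$ through which we obtain it is taken from \cite{zhang}.

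Section \ref{sec:pre} treats the truncation and the limit problems. Section \ref{sec:def} contains the deformation argument. In Section \ref{sec:asy} we describe almost critical points and complete the proof of Theorem \ref{teo}. Corollary \ref{cor} and Theorem \ref{teo2} then reduce to finite dimensional facts, which are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

The norm of $H^1=H^1(\RN)$ is written $\|\cdot\|$. The letter $C$ stands for positive constants that do not depend on $\e$.

\subsection{The truncated problem}
We rely on the following known facts.

\begin{proposition}[\cite{bl,bgk,jt,bjm}]\label{pr:known}
Let $g$ be continuous and odd, with $|g(s)|\le C|s|$ and $g(s)/s\to-c$ as $s\to0$. Suppose that $G(\zeta)>0$, where $G(s)=\int_0^sg$. Set
$$\Phi(u)=\irn\tfrac12|\n u|^2-G(u),\qquad \cP(u)=\irn\tfrac{N-2}2|\n u|^2-NG(u).$$
Every $H^1$ solution of $-\Delta u=g(u)$ satisfies $\cP(u)=0$. The least energy $m$ of nontrivial solutions is attained, and
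\begin{equation}\label{eq:m}
m=\inf\{\Phi(u)\mid u\in H^1\setminus\{0\},\ \cP(u)=0\}>0.
\end{equation}
Up to sign and translation, every least energy solution is positive, radial and non-increasing in $|x|$.
\end{proposition}

For $L\ge\zeta$, let $f_L$ be the odd extension of $f(\min\{s,L\})$. Proposition \ref{pr:known} applies to $g(s)=f_L(s)-cs$. Let $m_L$ be the least energy and $\cS_L$ the set of positive radial least energy solutions.

\begin{lemma}\label{le:S}
There is $M\ge\zeta$ such that $U\le M$ for all $L\ge\zeta$ and $U\in\cS_L$. For $L\ge M$ we have $\cS_L=\cS$. This set is compact in $H^1$ and bounded in $H^2$.
\end{lemma}

\begin{proof}
There is $u$ with values in $[0,\zeta]$ and $\cP(u)<0$. Then $\cP(tu)=0$ for some $t\in(0,1)$, so $m_L$ is bounded by \eqref{eq:m}. Hence $\int|\n U|^2=Nm_L\le C$ for $U\in\cS_L$.

Fix $s_1\in(0,\zeta)$ with $G(s)\le-cs^2/4$ on $[0,s_1]$. The function $\frac12U'^2+G(U)$ is non-increasing in $r=|x|$ and tends to $0$ along a sequence, so it is nonnegative. Thus $U(0)>s_1$. Let $R_1$ be the first radius with $U(R_1)=s_1$. For $r\ge R_1$ we have $-U'\ge\sqrt{c/2}\,U$, and therefore
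$$C\ge R_1^{N-1}\int_{R_1}^\infty U'^2\,dr\ge\tfrac12\sqrt{c/2}\,s_1^2R_1^{N-1}.$$
So $R_1\le R_*$ for a fixed $R_*$, and $U$ decays exponentially beyond $R_*$, uniformly in $L$ and $U$.

Let $t=U(0)$ and $\Gamma(t)=1+\max_{[0,t]}f^+$. Since $-\Delta U\le\Gamma(t)$, we have $U\ge t/2$ for $r\le r_t:=\sqrt{Nt/\Gamma(t)}$. If $t\ge4s_1$, the Cauchy--Schwarz inequality gives
$$\frac{t^2}{16}\le\Big(\int_{r_t}^{R_*}|U'|\,dr\Big)^2\le C\int_{r_t}^{R_*}r^{1-N}\,dr.$$
By \ref{f2} the right hand side is $o(t^2)$ as $t\to\infty$. Hence $t\le M$.

For $L\ge M$, the elements of $\cS_L$ solve \eqref{eq:limit} and all truncated problems with parameter at least $M$. So $m_L$ and $\cS_L$ do not depend on $L\ge M$. Every bounded positive solution of \eqref{eq:limit} solves a truncated problem, whence $\cS_L=\cS$. The last assertion follows from the equation and the uniform decay.
\end{proof}

\emph{From now on $f$ stands for $f_{M+1}$}, and $F,g,G,\cP,m$ refer to it. Thus $f$ is odd and bounded, and $|f(s)|\le C|s|$.

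Let $\alpha=\frac12\min\{c,\inf V\}$. For $W\in L^\infty_{loc}(\RN)$ with $W\ge\alpha$, let $H_W$ be the Hilbert space with norm $\|u\|_W^2=\irn|\n u|^2+Wu^2$, and set
$$I_W(u)=\tfrac12\|u\|_W^2-\irn F(u).$$
For $W=V(\e\,\cdot)$ we use the subscript $\e$. For a constant $W=k$ we write $\Phi_k=I_k$. After rescaling, the critical points of $I_\e$ with values in $(0,M+1]$ solve \eqref{eq:Sch}.

Fix a subcritical exponent $p>1$. Then $|f(s)s|+2|F(s)|\le\frac\alpha4s^2+C|s|^{p+1}$. By the H\"older and Sobolev inequalities, there is $\rho_*>0$ such that, for every bounded Lipschitz function $\chi$,
\begin{equation}\label{eq:small}
\irn\chi^2\big(|f(u)u|+2|F(u)|\big)\le\tfrac12\|\chi u\|_W^2\qquad\hbox{if }\|u\|_{L^{p+1}(\{\chi\ne0\})}\le\rho_*.
\end{equation}

To each $u\in H_W$ we associate $w,z\in H_W$ by
\begin{equation}\label{eq:wz}
-\Delta w+Ww=f(u),\qquad z=u-w.
\end{equation}
Then $z$ is the gradient of $I_W$ at $u$, $\|w\|_W\le C\|u\|$, and $w\in H^2_{loc}$.

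We shall work near the translates of $\cS$. Put
$$\varrho(u)=\inf\{\|u-U(\cdot-y)\|\mid U\in\cS,\ y\in\RN\}.$$
As in \cite{bt1,cjt,zhang}, we need a barycenter. Let $\bar u(x)=\int_{B(x,1)}u$ and $s_0=\frac13\min_{U\in\cS}\bar U(0)$, and define
$$\beta(u)=\frac{\irn x\,((\bar u-s_0)^+)^2\,dx}{\irn((\bar u-s_0)^+)^2\,dx}.$$
Suppose that $\|u-U(\cdot-y)\|$ is small. Since $\|\bar v\|_\infty\le C\|v\|$, the integrands are supported in a ball of fixed radius about $y$, and the denominator is bounded below. So, for small $\rho_0>0$, $\beta$ is $C^1$ with bounded derivative on $\{\varrho<2\rho_0\}$. It commutes with translations and vanishes on radial functions. It follows that $|\beta(u)-y|\le C\|u-U(\cdot-y)\|$. As $\cS$ is bounded in $H^2$, we get
\begin{equation}\label{eq:center}
\dist\big(u(\cdot+\beta(u)),\cS\big)\le C\varrho(u).
\end{equation}
We shall decrease $\rho_0\le c/2$ a finite number of times.

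\begin{lemma}\label{le:comp}
If $\rho_0$ is small, the following hold.
\begin{enumerate}[label=(\roman*)]
\item A critical point $u$ of $I_W$ with $\varrho(u)\le\rho_0$ satisfies $0<u\le M+1$ and tends to $0$ at infinity.
\item Let $W_n\ge\alpha$ and $W_n\to W$ in $L^\infty_{loc}$. Suppose that $\varrho(u_n)\le\rho_0$, that $\beta(u_n)$ and $I_{W_n}(u_n)$ are bounded, and that $\|I'_{W_n}(u_n)\|\to0$. Then a subsequence converges in $H^1$ to a critical point $u$ of $I_W$, with $\|u_n\|_{W_n}\to\|u\|_W$ and $I_{W_n}(u_n)\to I_W(u)$.
\end{enumerate}
In particular, $I_W$ satisfies the Palais--Smale condition on subsets of $\{\varrho\le\rho_0\}$ where $\beta$ is bounded.
\end{lemma}

\begin{proof}
(i) We have $\|u^-\|_{L^{p+1}}\le C\varrho(u)$. Testing the equation with $u^-$ and using \eqref{eq:small} gives $u^-=0$, and then $u>0$ by Harnack's inequality. Since $-\Delta u\le\sup|f|$, for every $r>0$
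$$u(x)\le\frac1{|B(x,r)|}\int_{B(x,r)}u+Cr^2\le M+Cr^{-N/2}\varrho(u)+Cr^2.$$
The first inequality gives the decay. The second gives the bound, if we choose first $r$ and then $\rho_0$.

(ii) The norms $\|u_n\|_{W_n}$ are bounded. Let $\chi_R$ vanish on $B(0,R)$ and equal $1$ outside $B(0,2R)$, with $|\n\chi_R|\le C/R$. For large $R$, \eqref{eq:center} shows that \eqref{eq:small} applies to $\chi_R$ and $u_n$. Testing with $\chi_R^2u_n$, we obtain
$$\tfrac12\|\chi_Ru_n\|_{W_n}^2\le\irn|\n\chi_R|^2u_n^2+I'_{W_n}(u_n)[\chi_R^2u_n]\le\frac C{R^2}+o(1).$$
On the other hand, $u_n=w_n+z_n$ as in \eqref{eq:wz}, where $z_n\to0$ and $w_n$ is bounded in $H^2_{loc}$. So a subsequence converges in $H^1_{loc}$, and the conclusion follows.
\end{proof}

\subsection{The limit problems}
For a vector field $Z\in C_c^\infty(\RN,\RN)$ we define the inner variation
$$D_W(u,Z)=\irn\Big(\tfrac12|\n u|^2-F(u)\Big)\dv Z-DZ\,\n u\cdot\n u-Wu\,Z\cdot\n u .$$
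Formally this is $-I_W'(u)[Z\cdot\n u]$, but $Z\cdot\n u$ need not belong to $H^1$. Note that $D_W(\cdot,Z)$ is of class $C^1$ on $H^1$. The next lemma replaces the formal identity.

\begin{lemma}\label{le:id}
With the notation \eqref{eq:wz},
$$\big|D_W(u,Z)+I_W'(u)[Z\cdot\n w]\big|\le C\|z\|^2_{H^1(\supp Z)},$$
where $C$ depends only on $\|Z\|_{C^1}$ and $\sup_{\supp Z}W$. In particular, $D_W(u,Z)=0$ if $u$ is a critical point of $I_W$.
\end{lemma}

\begin{proof}
Write $D_W(u,Z)=\mathcal B(u,u)-\int F(u)\dv Z$, with $\mathcal B$ bilinear and symmetric. For $v\in H^2_{loc}$, integration by parts gives $\mathcal B(v,v)=-\int(-\Delta v+Wv)\,Z\cdot\n v$. By polarization and density,
$$\mathcal B(w,w)=-\irn f(u)Z\cdot\n w,\qquad 2\mathcal B(w,z)=-\irn f(u)Z\cdot\n z-\langle z,Z\cdot\n w\rangle_W.$$
Also, $-\int F(u)\dv Z=\int f(u)Z\cdot\n(w+z)$. Adding up, we find $D_W(u,Z)=-\langle z,Z\cdot\n w\rangle_W+\mathcal B(z,z)$.
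\end{proof}

We now choose an inner variation that detects the mountain pass direction of every ground state. Dilations would not do this for $N=2$.

\begin{lemma}\label{le:X}
There are a radial field $X\in C_c^\infty(\RN,\RN)$ and $q,\rho_1>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $D_c'(U,X)[X\cdot\n U]\ge q$ for all $U\in\cS$, where the derivative is taken in the first variable;
\item if $\dist(v,\cS)\le\rho_1$ and $c\le k\le c+\rho_1$, then
$$\Phi_k(v)\ge m+q(k-c)-|D_k(v,X)|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_\lambda=\lambda(r)x/r$ with $r=|x|$. For $U\in\cS$ and radial $v$,
$$D_c'(U,Z_\lambda)[v]=\irn\Big(\frac{(N-1)\lambda}r-\lambda'\Big)U'v'-\Big(\frac{(N-1)\lambda}r+\lambda'\Big)g(U)v.$$
For $\lambda(r)=r$ the right hand side is $\cP'(U)[v]$. Take $v=\mu U'$, where $Z_\mu$ is smooth and compactly supported, and substitute $-g(U)=U''+\frac{N-1}rU'$. The terms containing $U''$ add up to $(N-1)\frac{\lambda\mu}r(U'^2)'$. Integrating them by parts, we get
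\begin{equation}\label{eq:second}
D_c'(U,Z_\lambda)[Z_\mu\cdot\n U]=\irn\Big(\frac{(N-1)\lambda\mu}{r^2}-\lambda'\mu'\Big)|\n U|^2.
\end{equation}
(For smooth $f$ and $\lambda=\mu$ this is a known formula, see \cite{cc}.)

The function $\mu_0=r/\sqrt{1+r^2}$ satisfies $0<\mu_0'<\mu_0/r$. So, for $\mu=\mu_0$, the weight in \eqref{eq:second} is positive and bounded, both for $\lambda=\mu_0$ and for $\lambda=r$. Let $\mu=\mu_0\chi(\cdot/R)$, with $\chi$ a standard cut-off, and $X=Z_\mu$. Since $\cS$ is compact, for large $R$ there is $q>0$ such that (i) holds and $\cP'(U)[X\cdot\n U]\ge q$ on $\cS$.

Let $\psi_t$ be the flow of $X$, and $T_tv=v\circ\psi_{-t}$. By a change of variables, the functions $t\mapsto\Phi_k(T_tv)$ and $t\mapsto\cP(T_tv)$ are smooth for every $v\in H^1$. Their derivatives are jointly continuous in $(t,k,v)$, and $\frac d{dt}\Phi_k(T_tv)=D_k(T_tv,X)$. For $U\in\cS\subset H^2$, the curve $T_tU$ has velocity $-X\cdot\n U$ in $H^1$ at $t=0$. By compactness, there are $t_0\in(0,1)$ and $\rho_1>0$ such that, for $v,k$ as in (ii) and $|t|\le t_0$,
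$$\frac{d^2}{dt^2}\Phi_k(T_tv)<0,\qquad\frac d{dt}\cP(T_tv)\le-\frac q2,\qquad|\cP(v)|<\frac{qt_0}2.$$
Hence $\cP(T_tv)=0$ for some $|t|\le t_0$. By \eqref{eq:m} and concavity,
$$m+\frac{k-c}2\irn(T_tv)^2\le\Phi_k(T_tv)\le\Phi_k(v)+|D_k(v,X)|.$$
This gives (ii), after decreasing $q$.
\end{proof}

Take $\rho_0\le\rho_1$ so small that the right hand side of \eqref{eq:center} is at most $\rho_1$ when $\varrho(u)\le\rho_0$. The possible limit profiles at energy $m$ form the set
$$\cK=\{(k,U)\mid |k-c|\le\rho_0,\ \varrho(U)\le\rho_0,\ \beta(U)=0,\ \Phi_k'(U)=0,\ \Phi_k(U)=m\}.$$
Let $\Theta\subset\R$ be its projection on the first factor. The second part of the next lemma is our Sard type result. It rests on the fact that radial solutions depend on a single parameter, which was used in a related way in \cite{chen}.

\begin{lemma}\label{le:sard}
\begin{enumerate}[label=(\roman*)]
\item We have $\Theta\subset(-\infty,c]$. Moreover, $\varrho(U)\to0$ as $k\to c$, uniformly for $(k,U)\in\cK$.
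\item If the original nonlinearity is $C^1$, then $\Theta$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion follows from Lemmas \ref{le:id} and \ref{le:X}(ii). The second holds because $\cK$ is compact, by Lemma \ref{le:comp}, and $(c,U)\in\cK$ implies $U\in\cS$.

(ii) The functions in $\cK$ take values in $(0,M+1]$, where $f$ is $C^1$, and they tend to $0$ at infinity. Since $f'(0)-k<0$, they are radial and decreasing about some point \cite{ln}. This point is $0$, because $\beta(U)=0$. Being bounded in $L^2$, they tend to $0$ uniformly at infinity.

Let $(k_1,U_1),(k_2,U_2)\in\cK$ and $v=U_1-U_2$. Then
$$-\Delta v+(k_1-a(x))v=(k_2-k_1)U_2,$$
where $|a|\le C$ everywhere and $|a|\le\alpha/2$ outside a fixed ball $B(0,R)$. Gronwall's lemma for the radial equation gives $\sup_{B(0,R)}|v|\le C(|v(0)|+|k_1-k_2|)$. Testing the equation with $v$, we deduce that
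$$\|v\|\le C\big(|v(0)|+|k_1-k_2|\big).$$
The two energies are equal and $\Phi'_{k_1}(U_1)=0$. Therefore
$$\frac{|k_1-k_2|}2\irn U_2^2=|\Phi_{k_1}(U_2)-\Phi_{k_1}(U_1)|\le C\|v\|^2.$$
So $|k_1-k_2|\le C|U_1(0)-U_2(0)|^2$ whenever $|k_1-k_2|$ is below a fixed threshold. Let $J$ be an interval shorter than this threshold. Dividing the range $[0,M+1]$ of $U(0)$ into $j$ equal parts, we cover $\Theta\cap J$ by $j$ intervals of length $C/j^2$. It remains to let $j\to\infty$.
\end{proof}

\section{The deformation argument}\label{sec:def}

Throughout this section the hypotheses of Theorem \ref{teo} are in force. Fix a compact neighborhood $\Lambda'$ of $\overline\Lambda$ near which $V$ is continuous. For $u\in H_\e$ with $\varrho(u)<2\rho_0$, define
$$b_\e(u)=\e\beta(u),\qquad P_\e(u)=D_\e\big(u,X(\cdot-\beta(u))\big).$$
Both maps are $C^1$, and $\|b_\e'\|\le C\e$. The set $\{P_\e=0\}$ will play the role of the Nehari manifold. The following proposition is the fundamental estimate. It says that $I_\e$ can be decreased at almost the full rate without changing $P_\e$.

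\begin{proposition}\label{fund}
There are $\rho_2\in(0,\rho_0)$ and $\kappa,\theta>0$ with the following property. Let $\e\le\rho_2$, $\varrho(u)\le\rho_2$, $b_\e(u)\in\Lambda'$ and $|V(b_\e(u))-c|\le\rho_2$. If $|P_\e(u)|<\kappa\|I_\e'(u)\|$, then there is $v\in H_\e$ with
$$\|v\|_\e=1,\qquad P_\e'(u)[v]=0,\qquad I_\e'(u)[v]\le-\theta\|I_\e'(u)\|.$$
\end{proposition}

We postpone the proof to the end of the section, and first show how it yields solutions. Fix small numbers $\eta,\delta>0$, and then a small $\rho\le\min\{\rho_2,\delta\}$.

\begin{lemma}\label{le:Omega}
The set $\overline\Lambda\cap\{V=c\}$ has arbitrarily small open neighborhoods $\Omega$ with the following property. If $x\in\overline\Omega$ is critical and $V(x)\in\Theta$, then $x\in\Omega$ and $\dist(x,K)<\delta$.
\end{lemma}

\begin{proof}
We claim that $K$ has arbitrarily small open neighborhoods $O$ such that no critical point on $\partial O$ has its value in $\Theta$. Under \ref{V2} this follows from Lemma \ref{le:sard}(i). If $f\in C^1$, take $r<\dist(K,\partial\Lambda)$ and
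$$O=\{x\mid\dist(x,K)<r,\ V(x)>k\},\qquad k<c,\quad k\notin\Theta.$$
The critical points at distance $r$ from $K$ form a compact set on which $V\ne c$. So none of them has its value in $[k,c]$ if $k$ is close to $c$. Lemma \ref{le:sard}(ii) allows such a choice of $k$, and the claim follows.

The compact set $(\overline\Lambda\cap\{V=c\})\setminus O$ consists of regular points. Let $O'$ be a small open neighborhood of it whose closure also consists of regular points. Then $\Omega=O\cup O'$ has the required property.
\end{proof}

We fix such an $\Omega$, so small that $\overline\Omega\subset Y_\eta\cap\Lambda'$, $|V-c|\le\rho$ on $\overline\Omega$, and
\begin{equation}\label{eq:half}
\varrho(U)<\rho/2\qquad\hbox{whenever }x\in\overline\Omega\hbox{ and }(V(x),U)\in\cK.
\end{equation}
This is possible by Lemma \ref{le:sard}(i). We look for critical points in
$$\cN_\e=\{u\in H_\e\mid\varrho(u)<\rho,\ b_\e(u)\in\Omega\}.$$
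The next two propositions compare the sublevels of $V$ with those of $I_\e$ on the constraint. Put $E_a=\{x\in\overline\Lambda\mid c-a\le V(x)\le c\}$.

\begin{proposition}\label{pr:up}
There is $q_0>0$ such that, if $a>0$ is small and then $\e$ is small, there is a continuous map $\gamma_\e:E_a\to\cN_\e$ with
$$b_\e(\gamma_\e(x))=x,\qquad P_\e(\gamma_\e(x))=0,\qquad\varrho(\gamma_\e(x))<\rho/2,$$
and $I_\e(\gamma_\e(x))\le m-q_0(c-V(x))+o(1)$ as $\e\to0$, uniformly on $E_a$.
\end{proposition}

\begin{proof}
Fix $U\in\cS$ and a radial cut-off $\chi$ equal to $1$ near the origin. Let $\phi=X\cdot\n U$ and
$$u_{x,s}=\big(\chi(\sqrt\e\,\cdot)U+s\phi\big)(\cdot-x/\e).$$
By radial symmetry, $b_\e(u_{x,s})=x$. Uniformly for $x\in\overline\Lambda$ and small $|s|$,
$$I_\e(u_{x,s})=\Phi_{V(x)}(U+s\phi)+o(1),\qquad P_\e(u_{x,s})=D_{V(x)}(U+s\phi,X)+o(1).$$
The second relation also holds after differentiation in $s$. By Lemma \ref{le:X}(i), $\partial_sP_\e(u_{x,s})\ge q/2$ for $x\in E_a$ and $s$ in a fixed interval around $0$. Moreover, $|D_k(U,X)|\le C|k-c|$. So $P_\e(u_{x,s})$ has a unique zero $s(x)$ in that interval. It is continuous in $x$, and $|s(x)|\le C(c-V(x))+o(1)$.

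Set $\gamma_\e(x)=u_{x,s(x)}$. For small $a$ we have $E_a\subset\Omega$. The energy bound follows from
$$\Phi_k(U+s\phi)=m+o(|s|)-\frac{c-k}2\irn(U+s\phi)^2\qquad\hbox{as }s\to0.\qedhere$$
\end{proof}

\begin{proposition}\label{pr:low}
Let $d>0$. For small $\e$, if $u\in\cN_\e$, $|P_\e(u)|\le d/4$ and $I_\e(u)<m-d/2$, then $V(b_\e(u))<c$.
\end{proposition}

\begin{proof}
Otherwise there are $\e_n\to0$ and counterexamples $u_n$ with $k_n=V(b_{\e_n}(u_n))\ge c$. Let $v_n=u_n(\cdot+\beta(u_n))$. Since $v_n$ is bounded in $H^1$, there are radii $R_n\in[\e_n^{-1/2},2\e_n^{-1/2}]$ such that the $H^1$ norm of $v_n$ on $\{R_n<|x|<R_n+1\}$ tends to $0$. Let $\chi_n$ equal $1$ on $B(0,R_n)$ and vanish outside $B(0,R_n+1)$, with $|\n\chi_n|\le C$.

By \eqref{eq:center}, both $\|(1-\chi_n)v_n\|$ and $\dist(\chi_nv_n,\cS)$ are at most $C\rho+o(1)$. As $\rho$ is small, \eqref{eq:small} shows that the exterior part $(1-\chi_n)v_n$ has nonnegative energy. Hence
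$$I_{\e_n}(u_n)\ge\Phi_{k_n}(\chi_nv_n)+o(1),\qquad P_{\e_n}(u_n)=D_{k_n}(\chi_nv_n,X)+o(1).$$
Lemma \ref{le:X}(ii) now gives $I_{\e_n}(u_n)\ge m-d/4+o(1)$, a contradiction.
\end{proof}

The next estimates keep the deformation inside $\cN_\e$. They are proved in Section \ref{sec:asy}.

\begin{proposition}\label{pr:bar}
There is $\sigma>0$ such that, for small $\e$ and all $u\in\overline{\cN_\e}$ with $|I_\e(u)-m|\le\sigma$:
\begin{enumerate}[label=(\roman*)]
\item if $\varrho(u)\ge\rho/2$, then $\|I_\e'(u)\|\ge\sigma$;
\item if $\dist(b_\e(u),\partial\Omega)\le\sigma$ or $\dist(b_\e(u),K)\ge\delta$, then $\|I_\e'(u)\|\ge\sigma\e$.
\end{enumerate}
\end{proposition}

We can now prove the main result of this section.

\begin{theorem}\label{th:trunc}
For small $\e$, the functional $I_\e$ has at least $\cat_\eta(\Lambda,c)$ critical points $u\in\cN_\e$ with $\dist(b_\e(u),K)<\delta$.
\end{theorem}

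\begin{proof}
{\bf Step 1: the energy window.} Fix $a<\eta$ as in Proposition \ref{pr:up}. Decrease $\sigma$ so that $\dist(E_a,\partial\Omega)>\sigma$. Call a path $u(t)$ \emph{descending} if
$$\frac d{dt}I_\e(u)\le-\frac\theta2\|I_\e'(u)\|\,\|\dot u\|_\e.$$
Consider a descending path in $\overline{\cN_\e}\cap\{|I_\e-m|\le\sigma\}$. To go from $\varrho=\rho/2$ to $\varrho=\rho$, it needs length at least $\rho/C$. To go from $\dist(b_\e,\partial\Omega)=\sigma$ to $b_\e\in\partial\Omega$, it needs length at least $\sigma/(C\e)$. By Proposition \ref{pr:bar}, in both cases the energy drops by at least some $d_0>0$ independent of $\e$.

Fix $0<d<\min\{\sigma,d_0/2,q_0a\}$, and then a small $\e$. We have $I_\e(\gamma_\e(x))<m+d$ on $E_a$, and $I_\e(\gamma_\e(x))<m-d$ where $V(x)=c-a$.

Let $\mathcal E=\overline{\cN_\e}\cap\{|I_\e-m|\le d\}$. By Proposition \ref{pr:bar}, the critical points in $\mathcal E$ belong to $\cN_\e$ and satisfy $\dist(b_\e(u),K)<\delta$. We may assume that there are finitely many of them, $u_1,\dots,u_l$ with $l\ge0$. We must show that $\cat_\eta(\Lambda,c)\le l$.

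\medskip
{\bf Step 2: the flow.} Choose $R>0$ such that the closed balls $\overline B(u_j,R)\subset H_\e$ are disjoint and contained in $\cN_\e$, and $b_\e$ maps each of them into a Euclidean ball contained in $\Omega$. By Lemma \ref{le:comp}, $\|I_\e'\|$ is bounded away from zero on $\mathcal E$ outside any neighborhood of the $u_j$. So a descending path in $\mathcal E$ which crosses $\{R/2\le\|u-u_j\|_\e\le R\}$ loses a definite amount of energy. Choose $r<R/2$ so that the oscillation of $I_\e$ on each $B(u_j,r)$ is smaller than this amount. Then:
\begin{equation}\label{eq:return}
\begin{gathered}
\hbox{between two visits to }B(u_j,r),\\
\hbox{a descending path in }\mathcal E\hbox{ stays in }B(u_j,R).
\end{gathered}
\end{equation}

Let $\sigma_\e>0$ be a lower bound for $\|I'_\e\|$ on $\mathcal E\setminus\bigcup_jB(u_j,r/2)$, and let $\tau=\min\{d/4,\kappa\sigma_\e\}$. Proposition \ref{fund} and a partition of unity give a locally Lipschitz field $v$ on the open set $\{u\in\cN_\e\mid|P_\e(u)|<\kappa\|I_\e'(u)\|\}$ with
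$$\|v\|_\e\le1,\qquad I_\e'(u)[v]\le-\frac\theta2\|I_\e'(u)\|,\qquad|P_\e'(u)[v]|\le\frac{\theta\tau}{8d}\|I_\e'(u)\|.$$
Let $\xi:H_\e\to[0,1]$ be locally Lipschitz, with
$$\xi=0\ \hbox{ on }\{I_\e\le m-\tfrac{3d}4\}\cup\bigcup_jB(u_j,\tfrac{2r}3),\qquad\xi=1\ \hbox{ on }\{I_\e\ge m-\tfrac d2\}\setminus\bigcup_jB(u_j,r).$$
By the choice of $\tau$, the field $\xi v$ is well defined and locally Lipschitz on the open set
$$\mathcal G=\{u\in\cN_\e\mid I_\e(u)<m+d,\ |P_\e(u)|<\tau\}.$$

For $x\in E_a$, let $\Psi_t(x)$ be the trajectory of $\xi v$ starting at $\gamma_\e(x)$. Either it is constant, or it is a descending path in $\mathcal E$ that loses at most $2d<d_0$. Along it, $|\frac d{dt}P_\e|\le\frac\tau{4d}|\frac d{dt}I_\e|$, so $|P_\e|\le\tau/2$. The speed is at most $1$, and by Step 1 the trajectory cannot reach $\partial\mathcal G$. Hence it is defined for all $t\ge0$.

Where $\xi=1$, the energy decreases at a rate of at least $\theta\sigma_\e/2$. So every trajectory enters $\{I_\e<m-d/2\}$ or one of the balls $B(u_j,r)$.

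\medskip
{\bf Step 3: the covering.} Define $H:[0,+\infty)\times\Lambda_c\to Y_\eta$ by
$$H(t,x)=b_\e(\Psi_t(x))\quad\hbox{on }E_a,\qquad H(t,x)=x\quad\hbox{on }\Lambda_{c-a}.$$
The two formulas agree where $V=c-a$, since there the trajectories are constant. So $H$ is continuous, and $H(0,\cdot)$ is the inclusion. Set
\begin{align*}
A_0&=\Lambda_{c-a}\cup\{x\in E_a\mid I_\e(\Psi_t(x))<m-d/2\hbox{ for some }t\},\\
A_j&=\{x\in E_a\setminus\Lambda_{c-a}\mid\Psi_t(x)\in B(u_j,r)\hbox{ for some }t\},\qquad j=1,\dots,l.
\end{align*}
These sets are relatively open and cover $\Lambda_c$.

In each definition, a time $t$ that works for $x$ also works for nearby points (on $\Lambda_{c-a}$ we regard every time as working). A partition of unity gives continuous functions $t_j:A_j\to[0,+\infty)$ such that $t_j(x)$ is a convex combination of times that work for $x$.

For $j\ge1$, \eqref{eq:return} gives $\Psi_{t_j(x)}(x)\in B(u_j,R)$. So $H(st_j(x),x)$, $s\in[0,1]$, deforms $A_j$ into a Euclidean ball in $Y_\eta$, and $A_j$ is contractible in $Y_\eta$. For $j=0$, monotonicity gives $I_\e(\Psi_{t_0(x)}(x))<m-d/2$ on $A_0\cap E_a$. By Proposition \ref{pr:low}, $H(st_0(x),x)$ deforms $A_0$ into $\{V<c\}$, and it fixes $\Lambda_{c-\eta}$. Therefore $\cat_\eta(\Lambda,c)\le l$.
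\end{proof}

\subsection{Proof of Proposition \ref{fund}}
Let $w,z$ be given by \eqref{eq:wz}. Put $X_u=X(\cdot-\beta(u))$ and $\phi=X_u\cdot\n w$. For $u$ and $\e$ as in the statement, $V(\e\,\cdot)$ is uniformly bounded near $\supp X_u$. So the definition of $P_\e$ and the interior $H^2$ estimate for $w$ give
\begin{equation}\label{eq:bounds}
\|P_\e'(u)\|\le C,\qquad\|\phi\|_\e\le C.
\end{equation}

\begin{lemma}\label{le:phi}
Given $\kappa>0$, if $\rho_2$ is small enough, then $P_\e'(u)[\phi]\ge q/2$ and $\|z\|_{H^1(\supp X_u)}\le\kappa$.
\end{lemma}

\begin{proof}
Consider sequences with $\e_n\to0$, $\varrho(u_n)\to0$, $b_{\e_n}(u_n)\in\Lambda'$ and $V(b_{\e_n}(u_n))\to c$. Translate so that $\beta(u_n)=0$. The translated potentials $W_n$ tend to $c$ in $L^\infty_{loc}$. Up to a subsequence, $u_n\to U\in\cS$ in $H^1$, and so $f(u_n)\to f(U)$ in $L^2$.

Any weak limit of $w_n$ solves $-\Delta w+cw=f(U)$, and hence equals $U$. Since $\Delta w_n=W_nw_n-f(u_n)$ converges in $L^2_{loc}$, we get $w_n\to U$ in $H^2_{loc}$. Thus $z_n\to0$ in $H^1_{loc}$ and $\phi_n\to X\cdot\n U$ in $H^1$. Now
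$$P_{\e_n}'(u_n)[\phi_n]=D_{W_n}'(u_n,X)[\phi_n]-\sum_{i=1}^N\beta_i'(u_n)[\phi_n]\,D_{W_n}(u_n,\partial_iX).$$
The sum tends to $0$, because $D_c(U,\partial_iX)=0$. The first term tends to a limit which is at least $q$, by Lemma \ref{le:X}(i). The lemma follows by contradiction.
\end{proof}

Recall that $\|z\|_\e=\|I'_\e(u)\|$. By Lemmas \ref{le:id} and \ref{le:phi},
$$|I_\e'(u)[\phi]|\le|P_\e(u)|+C\|z\|^2_{H^1(\supp X_u)}\le C\kappa\|z\|_\e.$$
Define
$$v_0=-z+\frac{P_\e'(u)[z]}{P_\e'(u)[\phi]}\,\phi.$$
Then $P_\e'(u)[v_0]=0$. By \eqref{eq:bounds}, $\|v_0\|_\e\le C\|z\|_\e$ and $I_\e'(u)[v_0]\le-(1-C\kappa)\|z\|_\e^2$, with $C$ independent of $\kappa$. We choose $\kappa$ with $C\kappa\le1/2$, then $\rho_2$, and take $v=v_0/\|v_0\|_\e$. \qed

\section{Asymptotic behavior}\label{sec:asy}

Proposition \ref{pr:bar} is a consequence of the following description of almost critical points.

\begin{proposition}\label{pr:asy}
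Let $\e_n\to0$ and $u_n\in\overline{\cN_{\e_n}}$, with $I_{\e_n}(u_n)\to m$ and $\|I_{\e_n}'(u_n)\|\to0$. Then, up to a subsequence,
$$b_{\e_n}(u_n)\to x_0\in\overline\Omega,\qquad u_n(\cdot+\beta(u_n))\to U\ \hbox{ in }H^1,\qquad(V(x_0),U)\in\cK.$$
If moreover $\|I_{\e_n}'(u_n)\|=o(\e_n)$, then $x_0$ is a critical point of $V$.
\end{proposition}

\begin{proof}
The first part is Lemma \ref{le:comp}(ii), applied to the translated functions and potentials. For the second part we drop the index $n$ and suppose that \eqref{regular} holds. Let $\chi\ge0$ be smooth, equal to $1$ near $x_0$, and supported in a small ball inside $B(x_0,\mu)$. Put $\chi_\e=\chi(\e\,\cdot)$ and $Z=\chi_\e\nu$.

The potential $V(\e\,\cdot)$ is uniformly bounded on the unit neighborhood of $\supp Z$. So the interior $H^2$ estimate gives $\|Z\cdot\n w\|_\e\le C$, and Lemma \ref{le:id} yields $D_\e(u,Z)=o(\e)$.

On the other hand, $|\n\chi_\e|\le C\e$, and the $H^1$ norm of $u$ on $\supp\n\chi_\e$ tends to $0$ by the first part. Hence
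$$D_\e(u,Z)=-\frac12\irn V(\e x)\,\partial_\nu(\chi_\e u^2)+o(\e)\ge\frac{\mu\e}2\irn\chi_\e u^2+o(\e).$$
The inequality follows from \eqref{regular} by taking difference quotients. Since $\int\chi_\e u^2\to\int U^2>0$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bar}]
If the statement is false, there are $\sigma_n\to0$, $\e_n\to0$ and $u_n$ violating (i) or (ii), and Proposition \ref{pr:asy} applies. In case (i) we get $\varrho(U)\ge\rho/2$, against \eqref{eq:half}. In case (ii), $x_0$ is critical and $V(x_0)\in\Theta$, while $x_0\in\partial\Omega$ or $\dist(x_0,K)\ge\delta$. This contradicts Lemma \ref{le:Omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
Fix $\eta$ with $\cat_\eta(\Lambda,c)\ge n$. For each small $\delta>0$, Theorem \ref{th:trunc} gives $\e(\delta)>0$ such that, for $\e<\e(\delta)$, $I_\e$ has $n$ critical points $u$ with $\varrho(u)<\delta$ and $\dist(b_\e(u),K)<\delta$. By Lemma \ref{le:comp}(i) they take values in $(0,M+1]$, where the truncation has no effect. So the functions $u(\cdot/\e)$ solve \eqref{eq:Sch}. We take $x_\e=b_\e(u)$, use \eqref{eq:center}, and let $\delta\to0$ slowly with $\e$.
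\end{proof}

\section{Appendix}\label{sec:app}

Here we prove the lower bounds for $\cat(\Lambda,c)$ behind Corollary \ref{cor} and Theorem \ref{teo2}. When $\cat_\eta(\Lambda,c)=0$, we denote by $h$ the corresponding homotopy, which is then defined on all of $\Lambda_c$.

\begin{proof}[Proof of Corollary \ref{cor}]
a) Here $\Lambda_c=K$, and \ref{V1} and \ref{V2} hold. For small $\eta$ we have $V\ge c$ on $Y_\eta=K_\eta$, which forces $A_0=\emptyset$. So $\cat_\eta(\Lambda,c)=\cat_{K_\eta}(K)$.

b) Here $\Lambda_c=\overline\Lambda$, and $\partial\Lambda\subset\Lambda_{c-\eta}$ for small $\eta$. If $h$ existed, then $h_1$ would be the identity on $\partial\Lambda$ and would omit the points of $K$. The Brouwer degree excludes this.

c) Let $x_0$ be the only critical point in $\overline B$, where $B=B(x_0,2r)$, and take $\Lambda=B(x_0,r)$. Then \ref{V1} and \ref{V2} hold. The critical groups are the singular homology groups of the pair $(B\cap\{V\le c\},B\cap\{V\le c\}\setminus\{x_0\})$. By excision, a nonzero class is represented by a relative cycle in $\Lambda$. After a short time of a pseudo-gradient flow, the boundary of this cycle lies in $\Lambda_{c-\eta}$ for all small $\eta$.

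For small $\eta$, the trajectories starting in $Y_\eta$ cannot leave $B$ before reaching the level $c$. So the second deformation lemma \cite{chang} gives a continuous map $\pi:Y_\eta\to B\cap\{V\le c\}$ which is the identity on $Y_\eta\cap\{V\le c\}$. If $h$ existed, then $\pi\circ h$ would move the cycle into $\{V<c\}$ with its boundary fixed. The class would then vanish.

d) The boundary condition gives \ref{V1}. It also gives a smooth field pointing into $\Lambda$ along which $V$ decreases near $\partial\Lambda\cap\{V=c\}$. Its flow defines a retraction $\pi$ of a small neighborhood of $\overline\Lambda$ onto $\overline\Lambda$ which maps $\{V<c\}$ into itself.

Suppose that $h$ exists for a small $\eta<c-c'$. Extend it to $[0,1]\times\overline\Lambda$ by Tietze's theorem, with $h_0$ the inclusion. For small $\eta'>0$, $h$ deforms $\Lambda_{c+2\eta'}$ within $Y_\eta$ into $\{V<c\}$. Let $\chi:\overline\Lambda\to[0,1]$ be continuous, equal to $1$ on $\Lambda_{c+\eta'}$ and to $0$ outside $\Lambda_{c+2\eta'}$. The deformation $\pi(h(t\chi(x),x))$ turns an almost optimal $\varphi\in\Gamma$ into an element of $\Gamma$ with $\max V\circ\varphi<c$, which is absurd.
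\end{proof}

The saddles considered in \cite{dpr} fall under c). Indeed, let $0$ be an isolated critical point, with $V\le c$ on a subspace $E$ and $V\ge c$ on $E^\perp$ near $0$. Let $\pi_E$ be the orthogonal projection and $\varphi_t$ a descending pseudo-gradient flow. Near the origin and for small $t>0$, $\pi_E\circ\varphi_t$ maps $\{V\le c\}\setminus\{0\}$ into $E\setminus\{0\}$, and it has degree one on a small ball of $E$. So the critical group of order $\dim E$ is nontrivial.

In the setting of Theorem \ref{teo2}, conditions \ref{V1} and \ref{V2} hold for every open $\Lambda$ with $K\subset\Lambda\Subset\mathcal U$. That theorem therefore follows from Theorem \ref{teo} and the next proposition.

\begin{proposition}\label{pr:remove}
In the setting of Theorem \ref{teo2}, suppose that $\cat(\Lambda,c)=0$ for every open $\Lambda$ with $K\subset\Lambda\Subset\mathcal U$. Then alternative (ii) holds.
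\end{proposition}

\begin{proof}
Subtracting a constant from $V$, we take $c=0$. Fix $\delta>0$ and a smooth open set $\mathcal D$ with $K\subset\mathcal D\Subset\mathcal U$ and $|\n V|<\delta$ on $\overline{\mathcal D}$. By mollification and Sard's theorem, after an arbitrarily $C^1$-small change near $\partial\mathcal D$, $V$ is smooth near $\partial\mathcal D$ and $0$ is a regular value of $V|_{\partial\mathcal D}$. This creates no critical points and leaves $V$ unchanged near $K$.

Let $\ell$ be the signed distance to $\partial\mathcal D$, positive outside $\mathcal D$. Choose a thin collar $\mathcal C=\{0\le\ell\le\ell_0\}\subset\mathcal U$ and $e_0>0$ such that $|\n V|<\delta$ on $\mathcal C$, and $\n V,\n\ell$ are linearly independent on $\mathcal C\cap\{|V|\le e_0\}$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ near $\overline{\mathcal D}$ and to $0$ outside $\mathcal D\cup\mathcal C$, which depends only on $\ell$ in $\mathcal C$. Fix $0<e<\min\{e_0/2,\delta\}$ with $e\|\n\chi\|_\infty\le\delta$, and set
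$$Q=\{x\in\overline{\mathcal D}\mid|V(x)|\le e\},\qquad Q_\pm=Q\cap\{V=\pm e\},\qquad Q_0=Q\cap\partial\mathcal D.$$

\medskip
{\bf Step 1: $Q$ deformation retracts onto $Q_-$.} Take a smooth field which vanishes on $K$, is tangent to $\partial\mathcal D$ along $Q_0$, and strictly decreases $V$ on $Q\setminus K$. Let $\varphi_t$ be its flow on $Q$, stopped on $Q_-$. The compact sets $\varphi_t(Q)$ decrease to a set $Q_\infty$. A point of $Q_\infty\setminus(K\cup Q_-)$ has a complete backward orbit in $Q$, which accumulates on $K$. Hence $Q_\infty\subset K\cup\{V<0\}$.

Choose $\Lambda$ with $K\subset\Lambda\Subset\operatorname{int}Q$. Then choose $\eta<e$ so small that $Y_\eta\subset Q$ and $V<-\eta$ on $Q_\infty\setminus\Lambda$. Extend $h$ by the identity to $Q\cap\{V\le-\eta\}$, and then to $[0,1]\times Q$ by Tietze's theorem, with $h_0$ the inclusion. Each point of $Q_\infty$ lies in $\{V<-\eta\}$ or in $\overline\Lambda\cap\{V\le0\}$. So $h$ deforms a neighborhood of $Q_\infty$ in $Q$, and hence $\varphi_t(Q)$ for large $t$, within $Q$ into $\{V<0\}$. From there the flow reaches $Q_-$ in finite time. All three deformations fix $Q_-$.

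\medskip
{\bf Step 2: $Q$ is a product.} A further small $C^1$ approximation makes $V$ smooth near $Q$. It changes $(Q;Q_-,Q_+)$ only by an isotopy, and all critical points stay in the interior of $Q$.

We use the following classical fact. Let $N\le3$. If a compact connected $N$-manifold in $\RN$ deformation retracts onto a compact $(N-1)$-manifold $S$ in its boundary, then it is a product $S\times[0,1]$ with $S=S\times\{0\}$. For $N=2$ this follows from the classification of surfaces. For $N=3$ it is Stallings' product theorem \cite[Chapter 10]{hempel}, together with Alexander's theorem that a smooth sphere in $\R^3$ bounds a ball.

Apply this to each component of $Q$, after rounding the corners. Since $V$ has no tangential critical points on $Q_0$, this set is a collar attached to $\partial Q_-$. By uniqueness of collars, we can choose the diffeomorphism $Q\cong Q_-\times[-e,e]$ so that its second coordinate $V_1$ agrees with $V$ near $\partial Q$. Extended by $V$ outside $Q$, the function $V_1$ has no critical point in $\mathcal U$.

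\medskip
{\bf Step 3: the perturbation can be made small.} Choose a smooth $\vartheta:\R\to\R$ with $0<\vartheta'\le3$, $\vartheta(t)=t$ for $|t|\ge2e$, and $\vartheta'\le\delta/\max_Q|\n V_1|$ on $[-e,e]$. Define
$$\widetilde V=\chi\,\vartheta(V_1)+(1-\chi)V.$$
On $\overline{\mathcal D}$ we have $\n\widetilde V=\vartheta'(V_1)\n V_1\ne0$. On $\mathcal C$ we have
$$\n\widetilde V=\big(\chi\vartheta'(V)+1-\chi\big)\n V+\big(\vartheta(V)-V\big)\n\chi.$$
This is nonzero by linear independence where $|V|\le2e$, and it equals $\n V$ elsewhere. These formulas also give $|\n\widetilde V|\le7\delta$ on $\mathcal D\cup\mathcal C$. Finally, $|\widetilde V-V|\le4e$, and $\widetilde V=V$ outside $\mathcal D\cup\mathcal C$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

We close with a comment on each of the two questions left open in the Introduction.

\medskip
{\bf 1. Higher dimensions.} The restriction $N\le3$ enters only in Step 2. For $N\ge4$, an isolated $C^1$-stable critical set can therefore escape Theorem \ref{teo} only if its blocks $Q$ deformation retract onto $Q_-$ without being products. Our method says nothing about such sets.

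\medskip
{\bf 2. The regularity of $f$.} The hypothesis $f\in C^1$ is used only in Lemma \ref{le:sard}(ii). What Lemma \ref{le:Omega} needs is that $\Theta$ contains no interval $(c-a,c)$. We do not know whether this holds for every continuous $f$ satisfying \ref{f1}--\ref{f3}.

\begin{thebibliography}{99}

\bibitem{abc} A. Ambrosetti, M. Badiale, S. Cingolani, \emph{Semiclassical states of nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 140 (1997).

\bibitem{ams} A. Ambrosetti, A. Malchiodi, S. Secchi, \emph{Multiplicity results for some nonlinear Schr\"odinger equations with potentials}, Arch. Ration. Mech. Anal. 159 (2001).

\bibitem{bgk} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris 297 (1983).

\bibitem{bl} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations I}, Arch. Ration. Mech. Anal. 82 (1983).

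\bibitem{bj} J. Byeon, L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007).

\bibitem{bjm} J. Byeon, L. Jeanjean, M. Mari\c s, \emph{Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem{bjt} J. Byeon, L. Jeanjean, K. Tanaka, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity: one and two dimensional cases}, Comm. Partial Differential Equations 33 (2008).

\bibitem{bt1} J. Byeon, K. Tanaka, \emph{Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential}, J. Eur. Math. Soc. 15 (2013).

\bibitem{bt2} J. Byeon, K. Tanaka, \emph{Semiclassical standing waves with clustering peaks for nonlinear Schr\"odinger equations}, Mem. Amer. Math. Soc. 229 (2014).

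\bibitem{cc} X. Cabr\'e, A. Capella, \emph{On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$}, C. R. Math. Acad. Sci. Paris 338 (2004).

\bibitem{chang} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

\bibitem{chen} S. Chen, L. Lin, \emph{Existence and concentration of semiclassical states for nonlinear Schr\"odinger equations}, arXiv:1201.2215.

\bibitem{cjt} S. Cingolani, L. Jeanjean, K. Tanaka, \emph{Multiplicity of positive solutions of nonlinear Schr\"odinger equations concentrating at a potential well}, Calc. Var. Partial Differential Equations 53 (2015).

\bibitem{cl} S. Cingolani, M. Lazzo, \emph{Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations}, Topol. Methods Nonlinear Anal. 10 (1997).

\bibitem{ct} S. Cingolani, K. Tanaka, \emph{A deformation theory in augmented spaces and concentration results for NLS equations around local maxima}, in: Recent Advances in Mathematical Analysis, Birkh\"auser, 2023.

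\bibitem{dpr} P. d'Avenia, A. Pomponio, D. Ruiz, \emph{Semi-classical states for the nonlinear Schr\"odinger equation on saddle points of the potential via variational methods}, J. Funct. Anal. 262 (2012); arXiv:1107.5652.

\bibitem{ddg} J. D\'avila, M. del Pino, I. Guerra, \emph{Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem{dpf1} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem{dpf2} M. del Pino, P. Felmer, \emph{Semi-classical states of nonlinear Schr\"odinger equations: a variational reduction method}, Math. Ann. 324 (2002).

\bibitem{fw} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986).

\bibitem{flrw} G. Fournier, D. Lupo, M. Ramos, M. Willem, \emph{Limit relative category and critical point theory}, Dynamics Reported 3 (1994).

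\bibitem{gg} J. C. G\'omez-Larra\~naga, F. Gonz\'alez-Acu\~na, \emph{Lusternik--Schnirelmann category of 3-manifolds}, Topology 31 (1992).

\bibitem{hempel} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{jt} L. Jeanjean, K. Tanaka, \emph{A remark on least energy solutions in $\RN$}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{ln} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993).

\bibitem{li} Y. Y. Li, \emph{On a singularly perturbed elliptic equation}, Adv. Differential Equations 2 (1997).

\bibitem{oh} Y.-G. Oh, \emph{Existence of semiclassical bound states of nonlinear Schr\"odinger equations with potentials of the class $(V)_a$}, Comm. Partial Differential Equations 13 (1988).

\bibitem{wang} X. Wang, \emph{On concentration of positive bound states of nonlinear Schr\"odinger equations}, Comm. Math. Phys. 153 (1993).

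\bibitem{zhang} C. Zhang, \emph{A new approach to solving singularly perturbed NLS at local potential maxima}, arXiv:2404.11362.

\end{thebibliography}

\end{document}
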